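# The anatomy of a young giant component from one likelihood ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Kim, Lubetzky and Peres proved that the giant component of $G(n,(1+\varepsilon)/n)$, for $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, is contiguous to a random kernel with geometric paths and Galton–Watson trees attached. We give a short proof in the whole range that assumes no result about $G(n,p)$. We write down the probability of a given graph under both laws and divide. Asymptotically, the ratio depends only on the number of vertices and the number of kernel edges, and one Gaussian integral finishes the proof. The argument also gives contiguity in the opposite direction.

## 1. Introduction

Throughout,
$$\lambda=1+\varepsilon,\qquad p=\lambda/n,\qquad \varepsilon\to0,\qquad \omega:=\varepsilon^3n\to\infty,$$
and $\mu\in(0,1)$ is defined by $\mu e^{-\mu}=\lambda e^{-\lambda}$. Let $\mathcal C$ be the largest component of $G(n,p)$.

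Graphs are considered up to isomorphism. For sequences of random graphs, write $\mathcal G\lhd\mathcal G'$ if $\mathbb P(\mathcal G'\in\mathcal A)\to0$ implies $\mathbb P(\mathcal G\in\mathcal A)\to0$, for every sequence $\mathcal A=\mathcal A_n$ of sets of graphs. This relation, *contiguity*, is transitive.

Let $\mathbf N=(N_j)_{j\ge3}$ be nonnegative integers with $\sum jN_j$ finite and even, and let $0<t<1$. Build the random multigraph $\Gamma(\mathbf N,t)$ in three steps.

1. **Kernel.** Take $N_j$ vertices with $j$ half-edges each, for every $j\geq 3$, and match the half-edges uniformly at random.
2. **Paths.** Replace the edges by paths of independent lengths, with length $\ell\ge1$ having probability $(1-t)t^{\ell-1}$.
3. **Trees.** Attach an independent Poisson$(t)$ Galton–Watson tree to every vertex.

Step 1 is the configuration model, as in the proofs in [5]. The statement in [5] can also be read as choosing the kernel uniformly among multigraphs with the given degrees. Section 7 covers that reading too.

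The main theorem of [5] and its simplified form for small $\varepsilon$ are as follows.

**Theorem 1** ([5, Theorem 2]). *Let $\Lambda\sim\mathcal N(\lambda-\mu,\frac1{\varepsilon n})$. Let $D_1,\dots,D_n$ be i.i.d. Poisson$(\Lambda)$, conditioned on $\sum D_i\mathbf 1_{D_i\ge3}$ being even. Put $N_j=\#\{i:D_i=j\}$ and $\tilde{\mathcal C}=\Gamma(\mathbf N,\mu)$. Then $\mathcal C\lhd\tilde{\mathcal C}$.*

**Theorem 2** ([5, Theorem 1]). *Suppose also that $\varepsilon=o(n^{-1/4})$. Let $Z\sim\mathcal N(\frac23\omega,\omega)$, $N_3=2\lfloor Z\rfloor$, $N_j=0$ for $j\ge4$, and $\hat{\mathcal C}=\Gamma(\mathbf N,1-\varepsilon)$. Then $\mathcal C\lhd\hat{\mathcal C}$.*

Any convention may be used on the events $\Lambda<0$ and $Z<0$, whose probabilities tend to $0$.

### Previous work

Łuczak [9] described the kernel of the young giant as a random multigraph with a nearly cubic degree sequence. To my knowledge, the only proof of Theorem 1 is the original one [5]. It passes through Kim's Poisson cloning model [8] and two further intermediate models. It needs a multi-phase analysis of the cut-off line algorithm, as well as the trivariate local limit theorem of Pittel and Wormald [10].

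Ding, Lubetzky and Peres [6] proved the analogue for fixed $\lambda>1$, which we do not treat. Some of their steps are simpler, but they also rely on Poisson cloning and on [10]. Short proofs are known for the central limit theorem for $|\mathcal C|$ [1, 4], but that theorem does not give contiguity.

### What is new

We compare $\mathcal C$ directly with a single model $\mathcal M$, in which the $N_j$ are independent Poisson variables. The proof has two lemmas. Lemma 4 computes the likelihood ratio by counting, and Lemma 5 is an ordinary central limit theorem for $\mathcal M$.

The hard part of [5] is to control the fluctuations of the giant and its 2-core. We need no separate argument for this. The graphs that are typical for $\mathcal M$ turn out to have total probability close to $1$ under the law of $\mathcal C$, so no other graphs need to be considered.

The outside inputs are Stirling's formula, the Berry–Esseen theorem for i.i.d. sums, and the bound [2]
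$$d_{\rm TV}\big(\mathrm{Bin}(n,q),\mathrm{Po}(nq)\big)\le q. \tag{1}$$
Even the existence of the giant component is a consequence of the proof. We also obtain more than Theorem 1: the explicit likelihood ratio, contiguity in both directions, and the fact that the Gaussian variable $\Lambda$ is unnecessary.

Several ideas used here are classical. Counting graphs through kernels, paths and trees goes back to Wright [13]; see also [7, 10]. That the graph outside the giant is subcritical is used in [3]. The final step is the argument behind Le Cam's first lemma [11, Chapter 6].

## 2. The Poisson model

Put $x=\lambda-\mu$ and $\delta=1-\mu$. The definition of $\mu$ says that $\mu e^x=\lambda$. Expanding $\log t-t$ at $t=1$ gives $\delta=\varepsilon+O(\varepsilon^2)$, and so $x=2\varepsilon+O(\varepsilon^2)$. For $j\ge3$ let
$$a_j=ne^{-x}\frac{x^j}{j!}=\frac\mu p\,\frac{x^j}{j!}.$$
Then
$$a_3=\tfrac43\omega+O(\varepsilon\omega),\qquad \sum_{j\ge4}3^ja_j=O(\varepsilon\omega). \tag{2}$$

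**Definition.** Let $\mathcal M=\Gamma(\mathbf N,\mu)$, where the $N_j\sim\mathrm{Po}(a_j)$ are independent and then conditioned on $S=\sum jN_j$ being even.

For a graph built in this way, let $v$ and $m$ be the numbers of vertices and edges of the kernel. Let $c$ be the number of vertices after Step 2, and $k$ the final number of vertices.

The same quantities are defined for any connected simple graph with more edges than vertices. Deleting leaves repeatedly gives its *core*, which has $c$ vertices. Suppressing the vertices of degree 2 in the core gives its *kernel*. The graph has $k+m-v$ edges.

Using $\mu e^x=\lambda$ to sum the series, we get the centring constants
$$v_0:=\sum a_j=\frac{x\delta-\mu x^2/2}{p},\qquad m_0:=\frac12\sum ja_j=\frac{x^2\delta}{2p},\qquad k_0:=\frac{v_0}\delta+\frac{\mu m_0}{\delta^2}=\frac xp. \tag{3}$$
Thus $v_0\sim\frac43\omega$, $m_0\sim2\omega$ and $k_0\sim2\varepsilon n$. Define
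$$X=\frac{m-m_0}{\sqrt\omega},\qquad Y=\frac{\varepsilon^2(k-k_0)}{\sqrt\omega}=\frac{k-k_0}{\sqrt{n/\varepsilon}}.$$
Let $\mathcal W_L$ be the set of connected simple graphs with more edges than vertices and with $|X|,|Y|\le L$.

**Theorem 3.** *$\mathcal C\lhd\mathcal M$ and $\mathcal M\lhd\mathcal C$.*

We first deal with the parity condition. Before conditioning, $S$ has characteristic function $\chi(\theta)=\exp\sum a_j(e^{ij\theta}-1)$, and
$$\mathbb E[e^{i\theta S};\,S\text{ even}]=\tfrac12\big(\chi(\theta)+\chi(\theta+\pi)\big).$$
For $\theta=O(\omega^{-1/2})$, (2) gives
$$\chi(\theta)=\exp\big(2im_0\theta-6\omega\theta^2+o(1)\big),\qquad |\chi(\theta+\pi)|\le e^{-a_3(1+\cos3\theta)}\to0.$$
Take first $\theta=0$ and then $\theta=s/(2\sqrt\omega)$ with $s$ fixed. Since $S=2m$, we obtain
$$\pi_0:=\mathbb P(S\text{ even})\to\tfrac12,\qquad X(\mathcal M)\Rightarrow\mathcal N(0,3). \tag{4}$$

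## 3. The likelihood ratio

**Lemma 4.** *For fixed $L$, uniformly in $H\in\mathcal W_L$,*
$$\frac{\mathbb P(\mathcal C\cong H)}{\mathbb P(\mathcal M\cong H)}=(1+o(1))\,R(X,Y),\qquad\text{where}\quad R(s,t)=\frac1{\sqrt2}\exp\Big(\frac{s^2}4-\frac{t^2}2\Big).$$

*Proof.* **The denominator.** Before conditioning on parity, we may generate the degrees by taking $v\sim\mathrm{Po}(v_0)$ and then i.i.d. degrees $d_1,\dots,d_v$ with law $(a_j/v_0)_{j\geq 3}$. Number the half-edges at each vertex, and regard Galton–Watson trees as ordered trees.

An *outcome* consists of the degrees, the matching, the path lengths and the trees. Let $\xi_w$ be the number of children of the vertex $w$, so that $\sum_w\xi_w=k-c$. The probability of an outcome is
$$\frac{e^{-v_0}}{\pi_0\,v!}\prod_{i=1}^va_{d_i}\;\cdot\;\frac1{(2m-1)!!}\;\cdot\;\delta^m\mu^{c-v}\;\cdot\;\frac{e^{-\mu k}\mu^{k-c}}{\prod_w\xi_w!}. \tag{5}$$

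The outcomes isomorphic to $H$ are obtained by ordering the kernel vertices of $H$, the core edges at each kernel vertex, and the children of each vertex. There are $v!\prod d_i!\prod\xi_w!$ such orderings. Two of them give the same outcome exactly when an automorphism of $H$ carries one to the other. An automorphism that preserves an ordering fixes the kernel vertices, then the paths, then the trees, so it is the identity.

Hence $v!\prod d_i!\prod\xi_w!/|\mathrm{Aut}\,H|$ outcomes give $H$, each with probability (5). Substituting $a_j=(\mu/p)x^j/j!$ and $x^2\delta=2m_0p$, we get the exact formula
$$\mathbb P(\mathcal M\cong H)=\frac{p^{m-v}}{|\mathrm{Aut}\,H|}\cdot\frac{e^{-v_0}}{\pi_0}\cdot\frac{(2m_0)^m}{(2m-1)!!}\cdot(\mu e^{-\mu})^k. \tag{6}$$

**The numerator.** There are $n!/((n-k)!\,|\mathrm{Aut}\,H|)$ copies of $H$ in $K_n$. Each is a component of $G(n,p)$ with probability $p^{k+m-v}(1-p)^J$, where
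$$J=\binom n2-\binom{n-k}2-(k+m-v)=\frac{n^2-(n-k)^2}2+O(\varepsilon n).$$
Given that it is a component, the rest of the graph is $G(n-k,p)$. Put
$$u=p(n-k)=\mu-p(k-k_0)=1-(1+o(1))\varepsilon.$$
By counting paths, the expected number of ordered pairs of vertices (possibly equal) in a common component of $G(n-k,p)$ is at most $n\sum_{\ell\ge0}u^\ell=O(n/\varepsilon)$. So this graph has a component with at least $k$ vertices with probability $O(n/(\varepsilon k^2))=O(1/\omega)$. Otherwise our copy of $H$ is the unique largest component. Therefore
$$\mathbb P(\mathcal C\cong H)=(1+o(1))\,\frac{p^{m-v}}{|\mathrm{Aut}\,H|}\cdot\frac{n!\,p^k}{(n-k)!}\,(1-p)^J. \tag{7}$$

**The ratio.** On dividing (7) by (6), the factor $p^{m-v}/|\mathrm{Aut}\,H|$ cancels. By (4), the ratio is $(\frac12+o(1))\,e^{v_0}AB$, where
$$A=\frac{(2m-1)!!}{(2m_0)^m},\qquad B=\frac{n!\,p^k\,(1-p)^J}{(n-k)!\,(\mu e^{-\mu})^k}.$$
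Stirling's formula gives $(2m-1)!!\sim\sqrt2\,(2m/e)^m$. Since $m_0\sim2\omega$,
$$A\sim\sqrt2\,\exp\Big(m\log\frac m{m_0}-m\Big)\sim\sqrt2\,\exp\Big(-m_0+\frac{X^2}4\Big). \tag{8}$$

For $B$, recall that $n=\lambda/p$, $n-k=u/p$ and $k=o(n)$. Stirling's formula and the estimate $p^2J=O(\varepsilon)$ give
$$\frac{n!\,p^k}{(n-k)!}\sim\frac{(\lambda/e)^{\lambda/p}}{(u/e)^{u/p}},\qquad(1-p)^J\sim\exp\Big(-\frac{\lambda^2-u^2}{2p}\Big).$$
Thus $\log B=(g(\lambda)-g(u))/p+o(1)$, where
$$g(t)=t\log t-t-\tfrac12t^2-t\log(\mu e^{-\mu}).$$
The derivative $g'(t)=\log(te^{-t})-\log(\mu e^{-\mu})$ vanishes at both $\mu$ and $\lambda$. Since $g(t)=tg'(t)+t^2/2-t$, (3) gives
$$g(\lambda)-g(\mu)=\frac{\lambda^2-\mu^2}2-x=\frac{x^2}2-x\delta=p(m_0-v_0).$$
Between $\mu$ and $u$ we have $g''(t)=1/t-1\sim\varepsilon$, so Taylor's theorem gives
$$\frac{g(u)-g(\mu)}p=(1+o(1))\frac{\varepsilon p(k-k_0)^2}2=\frac{Y^2}2+o(1).$$
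Hence $B\sim\exp(m_0-v_0-Y^2/2)$. Together with (8), this proves the lemma. ∎

## 4. Typical behaviour of the model

**Lemma 5.** *With probability tending to $1$, $\mathcal M$ is simple and connected. Moreover, $(X,Y)(\mathcal M)$ converges in distribution to the Gaussian law with density*
$$\varphi(s,t)=\frac1{2\pi\sqrt{12}}\exp\Big(-\frac{s^2}6-\frac{(t-s)^2}8\Big).$$

*Proof.* By (2), (4) and the inequalities of Chebyshev and Markov,
$$m=m_0+O_{\mathbb P}(\sqrt\omega),\qquad v=v_0+O_{\mathbb P}(\sqrt\omega),\qquad\sum d_i^3=O_{\mathbb P}(\omega). \tag{9}$$

**Simplicity.** Condition on the degrees and put $\rho=\sum d_i^2/m=O_{\mathbb P}(1)$. In expectation the kernel has $O(\rho)$ loops and $O(\rho^2)$ pairs of parallel edges. The graph $\mathcal M$ is simple unless a loop receives length at most 2, or two parallel edges both receive length 1. This has conditional probability $O(\delta\rho+\delta^2\rho^2)=o_{\mathbb P}(1)$.

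**Connectivity.** This is a standard union bound (compare [12]). Condition on the degrees and put $r=m-v\ge v/2$. A given set of $s\le v/2$ kernel vertices with degree sum $2b$ is joined to no other vertex with probability
$$\frac{(2b-1)!!\,(2m-2b-1)!!}{(2m-1)!!}=\binom mb\Big/\binom{2m}{2b}\le\binom mb^{-1}.$$
A set with odd degree sum always has an outgoing edge. Since all degrees are at least 3, we have $b-s\ge s/2$ and $r-(b-s)\ge(v-s)/2\ge s/2$. Therefore
$$\binom mb\ge\binom vs\binom r{b-s}\ge\binom vs\binom r{\lceil s/2\rceil}.$$
For $r\ge2$, the kernel is thus disconnected with probability at most
$$\sum_{1\le s\le v/2}\binom r{\lceil s/2\rceil}^{-1}\le2\sum_{i=1}^{r-1}\binom ri^{-1}=O(1/r),$$
and $r\to\infty$ in probability.

**The limit law.** A path has on average $\mu/\delta$ internal vertices, with variance $\mu/\delta^2$ and third moment $O(\delta^{-3})$.

The size $T$ of a tree has finite moments, and $T-1$ is a sum of $\mathrm{Po}(\mu)$ independent copies of $T$. So $\mathbb ET=1/\delta$, and the second and third cumulants of $T$ are $\mu\mathbb ET^2$ and $\mu\mathbb ET^3$. Solving these equations gives $\operatorname{Var}T=\mu/\delta^3$ and $\mathbb ET^3\le3\delta^{-5}$.

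Define
$$U=\frac{\varepsilon^2}{\delta\sqrt\omega}\Big(c-v-\frac{\mu m}\delta\Big),\qquad V=\frac{\varepsilon^2}{\sqrt\omega}\Big(k-\frac c\delta\Big).$$
We apply the Berry–Esseen theorem twice. The limits below are in probability.

- Given Step 1, $U$ is a centred sum of $m$ i.i.d. terms. Its variance is $\varepsilon^4\mu m/(\delta^4\omega)\to2$, and the Berry–Esseen error is $O(m^{-1/2})\to0$. In particular $U=O_{\mathbb P}(1)$, so $\delta c/\omega\to2$.
- Given Steps 1 and 2, $V$ is a centred sum of $c$ i.i.d. terms. Its variance is $\varepsilon^4\mu c/(\delta^3\omega)\to2$, and the Berry–Esseen error is $O((\delta c)^{-1/2})\to0$.

These conditional limit laws do not depend on the conditioning. With (4), it follows that $(X,U,V)$ converges to three independent centred normal variables with variances $3,2,2$. By (3) and (9),
$$Y=\frac{\mu\varepsilon^2}{\delta^2}X+U+V+\frac{\varepsilon^2(v-v_0)}{\delta\sqrt\omega}=X+U+V+o_{\mathbb P}(1).$$
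So in the limit $X$ and $Y-X$ are independent with variances 3 and 4, as claimed. ∎

## 5. Proof of Theorem 3

Completing the square gives
$$R(s,t)\,\varphi(s,t)=\frac1{2\pi\sqrt{24}}\exp\Big(-\frac{t^2}4-\frac{(s-3t)^2}{24}\Big). \tag{10}$$
This is a probability density: under it, $t$ and $s-3t$ are independent centred normals with variances 2 and 12.

Sum Lemma 4 over $H\in\mathcal W_L$. Since $R$ is bounded and continuous on $[-L,L]^2$, Lemma 5 gives
$$\mathbb P(\mathcal C\in\mathcal W_L)=(1+o(1))\,\mathbb E\big[R(X,Y);\ \mathcal M\in\mathcal W_L\big]\longrightarrow\int_{[-L,L]^2}R\varphi.$$
Lemma 5 also gives $\mathbb P(\mathcal M\in\mathcal W_L)\to\int_{[-L,L]^2}\varphi$. Both integrals tend to 1 as $L\to\infty$.

For fixed $L\ge1$ and large $n$, the ratio in Lemma 4 lies between $e^{-L^2}$ and $e^{L^2}$. So for every $\mathcal A$,
$$\mathbb P(\mathcal C\in\mathcal A)\le e^{L^2}\,\mathbb P(\mathcal M\in\mathcal A)+\mathbb P(\mathcal C\notin\mathcal W_L),$$
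and the same holds with $\mathcal C$ and $\mathcal M$ exchanged. Let $n\to\infty$ and then $L\to\infty$. ∎

*Remark.* Summing over any rectangle in the same way shows that $(X,Y)(\mathcal C)$ has limiting density (10). In particular $(|\mathcal C|-k_0)/\sqrt{n/\varepsilon}\Rightarrow\mathcal N(0,2)$. This recovers the central limit theorem of [10] (see [4, Corollary 2]) and gives an independent check on the constants.

## 6. Proofs of Theorems 1 and 2

It remains to compare $\mathcal M$ with $\tilde{\mathcal C}$ and $\hat{\mathcal C}$. The graph $G(n,p)$ plays no further part.

**Proof of Theorem 1.** Let $f(\mathbf N)=\mathbb P(\Gamma(\mathbf N,\mu)\in\mathcal A)$ when $\sum jN_j$ is even, and $f(\mathbf N)=0$ otherwise. Let $\mathbb E_y$ denote expectation when the $N_j$ are independent Poisson variables with means $a_j'=ne^{-y}y^j/j!$. Thus $\mathbb E_xf=\pi_0\,\mathbb P(\mathcal M\in\mathcal A)$.

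Fix $L$ and suppose that $|y-x|\le L/\sqrt{\varepsilon n}$. Then $\log(a_j'/a_j)=O(j/\sqrt\omega)$, so by (2),
$$\sum_j\frac{(a_j-a_j')^2}{\min(a_j,a_j')}=O\Big(\frac1\omega\sum_j3^ja_j\Big)=O(1).$$
The density of $\mathrm{Po}(a)$ with respect to $\mathrm{Po}(a')$ has second moment $e^{(a-a')^2/a'}$. Since $0\le f\le1$, the Cauchy–Schwarz inequality gives a constant $C_L$ with
$$(\mathbb E_xf)^2\le C_L\,\mathbb E_yf,\qquad(\mathbb E_yf)^2\le C_L\,\mathbb E_xf. \tag{11}$$

Now take $D_1,\dots,D_n$ i.i.d. $\mathrm{Po}(y)$. The number of values that are at least 3 is $\mathrm{Bin}(n,q)$, where $q=\mathbb P(\mathrm{Po}(y)\ge3)=O(\varepsilon^3)$. Under $\mathbb E_y$ the corresponding number $\sum N_j$ is $\mathrm{Po}(nq)$. Given this number, $\mathbf N$ has the same multinomial law in both cases. By (1), the two expectations of $f$ differ by at most $q$.

Conditioning on even parity can only increase the expectation of $f$. Also, $|\Lambda-x|\le1/\sqrt{\varepsilon n}$ with probability greater than $\frac12$. Hence (11) with $L=1$ gives
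$$\mathbb P(\tilde{\mathcal C}\in\mathcal A)\ge\frac{\pi_0^2}{2C_1}\,\mathbb P(\mathcal M\in\mathcal A)^2-O(\varepsilon^3).$$
So $\mathcal M\lhd\tilde{\mathcal C}$, and Theorem 3 gives $\mathcal C\lhd\tilde{\mathcal C}$. ∎

*Remark (the converse).* We also have $\tilde{\mathcal C}\lhd\mathcal C$. Apply the first inequality of (11) to the indicator of even parity. With (1), it shows that the parity event has probability bounded away from 0 given $\Lambda=y$, uniformly for $|y-x|\le L/\sqrt{\varepsilon n}$. In particular $\sqrt{\varepsilon n}\,(\Lambda-x)$ stays tight after conditioning. If $\mathbb P(\mathcal M\in\mathcal A)\to0$, the second inequality then gives $\mathbb P(\tilde{\mathcal C}\in\mathcal A\mid\Lambda=y)\to0$ uniformly for these $y$. Letting $L\to\infty$ gives $\tilde{\mathcal C}\lhd\mathcal M\lhd\mathcal C$.

**Proof of Theorem 2.** Here $\varepsilon\omega\to0$. By (2), the kernel of $\mathcal M$ is cubic with probability tending to 1, and $m_0=2\omega+o(1)$.

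Let $H\in\mathcal W_L$ have a cubic kernel. Then $v=\frac23m=\frac43\omega+O(\sqrt\omega)$, and $v$ is even. In $\mathcal M$, the event $\mathbf N=(v,0,0,\dots)$ has probability at most $\mathbb P(\mathrm{Po}(a_3)=v)/\pi_0=O(\omega^{-1/2})$. In $\hat{\mathcal C}$ it has probability $\mathbb P(\lfloor Z\rfloor=v/2)=\Theta(\omega^{-1/2})$.

For this $\mathbf N$, the calculation in (5) shows that $\mathbb P(\Gamma(\mathbf N,t)\cong H)$ depends on $t$ only through the factor
$$e^{h(t)}:=(1-t)^m\,t^{k-v}e^{-tk}.$$
Since $m,v=O(\omega)$ and $k=O(\omega/\varepsilon^2)$, for $t$ between $\mu$ and $1-\varepsilon$ we have
$$h'(t)=-\frac m{1-t}+\frac{(1-t)k-v}t=O(\omega/\varepsilon).$$
This interval has length $O(\varepsilon^2)$, so $h(\mu)-h(1-\varepsilon)=O(\varepsilon\omega)=o(1)$.

Thus, for fixed $L$, we have $\mathbb P(\mathcal M\cong H)=O(\mathbb P(\hat{\mathcal C}\cong H))$ uniformly over these $H$. Letting $L\to\infty$ as in Section 5 gives $\mathcal M\lhd\hat{\mathcal C}$, and Theorem 3 completes the proof. ∎

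## 7. Uniformly chosen kernels

Suppose that in Step 1 the kernel is instead uniform among the multigraphs on $\{1,\dots,v\}$ with degrees $d_1,\dots,d_v$. Theorems 1 and 2 remain true, by the following lemma.

**Lemma 6.** *Fix $L$. If $\sum d_i=2m$, $\sum d_i^3\le Lm$ and $m$ is large, then every multigraph $K$ with these degrees satisfies $\mathbb P_{\rm conf}(K)\le C\,\mathbb P_{\rm unif}(K)$, where $C$ depends only on $L$.*

*Proof.* Let $K$ have $e_{ij}$ edges between $i$ and $j$, and put $\sigma(K)=\prod_i2^{e_{ii}}\prod_{i\le j}e_{ij}!$. Exactly $\prod d_i!/\sigma(K)$ matchings give $K$. Hence
$$\mathbb P_{\rm unif}(K)=\frac{\sigma(K)\,\mathbb P_{\rm conf}(K)}{\mathbb E_{\rm conf}\,\sigma}.$$
As $\sigma\ge1$, it suffices to bound $\mathbb E_{\rm conf}\,\sigma$.

A *marking* consists of an ordered list of $t_{ij}\ge0$ distinct $ij$-edges for each $i\le j$, together with a direction on each listed loop. We require $t_{ij}\ne1$ when $i<j$. By listing all loops and all multiple edges, we see that $K$ has at least $\sigma(K)$ markings.

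Fix $(t_{ij})$ with sum $\tau\le m$. There are at most $\prod(d_id_j)^{t_{ij}}$ ways to choose the half-edges of a marking. Each choice appears in the matching with probability
$$\prod_{i<\tau}\frac1{2m-2i-1}\le\prod_{i<\tau}\frac1{m-i}\le(m!)^{-\tau/m}\le(e/m)^\tau,$$
where the products start at $i=0$. Put $z_{ij}=e\,d_id_j/m$. For large $m$ we have $z_{ij}\le\frac12$, because $d_i\le(Lm)^{1/3}$. Also $z_{ij}^2=z_{ii}z_{jj}$ and $\sum z_{ii}\le eL$. Summing the geometric series in each $t_{ij}$ gives
$$\mathbb E_{\rm conf}\,\sigma\le\prod_i(1+2z_{ii})\prod_{i<j}(1+2z_{ij}^2)\le\exp(2eL+e^2L^2).\qquad∎$$

Use a star for the models with uniform kernels. By (9) and Lemma 6, $\mathcal M\lhd\mathcal M^*$. The proof of Theorem 1 compares only the laws of $\mathbf N$, so it also gives $\mathcal M^*\lhd\tilde{\mathcal C}^*$. Lemma 6 for cubic kernels gives $\hat{\mathcal C}\lhd\hat{\mathcal C}^*$. Hence $\mathcal C\lhd\tilde{\mathcal C}^*$, and $\mathcal C\lhd\hat{\mathcal C}^*$ when $\varepsilon=o(n^{-1/4})$.
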